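\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[top=2.5cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{donaldson}{Donaldson's theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[A short proof of the Issa--McCoy inequality]{A short proof of the Issa--McCoy inequality for Seifert fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Issa and McCoy obstructed Seifert fibered spaces from bounding smooth definite $4$-manifolds by means of an inequality for linear chains embedded in a diagonal lattice. We give a short proof of the obstruction and of the inequality, including its equality case. Once each chain has been orthogonalized over the integers, the inequality follows from one congruence and Bessel's inequality.
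\end{abstract}

\maketitle

\section{Introduction}

Donaldson's diagonalization theorem \cite{Don} turns questions about the definite $4$-manifolds bounded by a $3$-manifold into questions about vectors in $\Z^m$. The model case is the Poincar\'e sphere $S^2(2; 2, \frac32, \frac54)$. It bounds the positive $E_8$ plumbing, and since no $\Z^m$ contains a copy of $E_8$, it has no smooth negative definite filling. Issa and McCoy extended this reasoning to all Seifert fibered spaces over $S^2$. In this note we give a short proof of their main theorem.

\begin{thm}[{\cite[Theorem 1]{IM}}]\label{thm:main}
Let $Y = S^2(e; \frac{p_1}{q_1}, \ldots, \frac{p_k}{q_k})$, where $k\ge 3$, $e>0$, every $\frac{p_i}{q_i}$ exceeds $1$, and $\varepsilon(Y) := e-\sum_{i=1}^k \frac{q_i}{p_i}\ge 0$. Let $W$ be a smooth $4$-manifold with $\partial W=Y$ for which $\sigma(W)=-b_2(W)$ and $H_1(Y;\Q)\to H_1(W;\Q)$ is injective. Then $\{1,\ldots,k\}$ can be partitioned into at most $e$ classes $C$, each satisfying
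\[\sum_{i\in C}\frac{q_i}{p_i}\le 1.\]
\end{thm}

For the Poincar\'e sphere there is no such partition, since $e=2$ and any two of $\frac12,\frac23,\frac45$ add up to more than $1$. An earlier obstruction for $e=k-1$ is due to Lecuona and Lisca \cite[Lemma 3.3]{LL}. Issa and McCoy used their partitions to answer a question of Neumann and Zagier \cite{NZ}, and later to study embeddings of Seifert fibered spaces in $S^4$ \cite{IM2}.

The difficulty in Theorem \ref{thm:main} lies in a statement about lattices, Theorem \ref{thm:lattice} below: if mutually orthogonal linear chains in $\Z^m$ represent fractions $p_i/q_i$, and a unit vector $w$ has non-zero pairing with the starting vertex of each, then $\sum q_i/p_i\le 1$. The proof in \cite[Section 3]{IM} truncates each chain according to one of two possible patterns of pairings with $w$. It then expands a bordered Gram determinant, reduces one pattern to the other, evaluates the resulting minors, and compares each truncated chain with the full one by a further case analysis.

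Our proof needs no truncations, determinant expansions or cases. The idea can be seen in the chain $v_j=e_j-e_{j+1}$, $1\le j\le h$, which represents $\frac{h+1}{h}$. The lattice it generates contains the orthogonal vectors
\[u_j=e_1+\dots+e_j-je_{j+1},\qquad\text{with}\qquad \sum_{j=1}^h\frac{1}{u_j\cdot u_j}=\sum_{j=1}^h\frac1{j(j+1)}=\frac{h}{h+1},\]
and a coordinate which is non-zero in $u_1=v_1$ stays non-zero in every $u_j$. We show that every embedding of every chain behaves in this way. Thus $w$ has a non-zero integer pairing with each $u_j$, and Bessel's inequality finishes the proof.

The orthogonalization of a tridiagonal form by continued fraction convergents is classical, as is the telescoping sum that goes with it. Bessel's inequality takes the place of the non-negativity of the Gram determinant in \cite{IM}, and the passage from Theorem \ref{thm:lattice} to a partition is that of Issa and McCoy. The step we believe to be new is the congruence \eqref{eq:cong}, which allows the estimate to be made term by term.

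The closest recent work that we know of is the proof by Greene, Issa and McCoy \cite{GIM} of the Neumann--Zagier conjecture for all trees. They also use orthogonal decompositions, working from the leaves towards the root, whereas we work away from the starting vertex. For a chain, their key estimate \cite[Lemma 3.1]{GIM} reads $\xi\cdot\xi\ge \xi\cdot v_1^*$, where $\xi$ is in the dual lattice and $v_1^*$ is dual to the starting vertex. The estimate needed here is a different one, namely $\xi\cdot\xi\ge v_1^*\cdot v_1^*=q/p$ for the projection $\xi$ of $w$, and Theorem \ref{thm:main} is not reproved there. We use no result from \cite{IM} or \cite{GIM}.

Section \ref{sec:prelim} fixes notation and states the background that we quote. Section \ref{sec:ineq} proves the lattice inequality, and Section \ref{sec:main} deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

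All manifolds are compact and oriented, and $Q_X$ denotes the intersection form of a $4$-manifold $X$. The lattice $\Z^m$ carries the standard positive definite pairing, with orthonormal basis $e_1,\ldots,e_m$.

A forest $\Gamma$ with integer weights on its vertices determines a lattice $L_\Gamma$, freely generated by the vertices. The square of a vertex is its weight, and two distinct vertices pair to $-1$ if they are adjacent and to $0$ otherwise. A \emph{map of lattices} $L_\Gamma\to\Z^m$ is a homomorphism preserving the pairings. It need not be injective. Given such a map, we use the same symbol for a vector and its image.

Each rational number $p/q>1$ can be written in exactly one way as
\[\frac pq=[a_1,\ldots,a_h]^-=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_h}}}\]
with integers $a_j\ge2$. The \emph{linear chain} representing $p/q$ is the path with consecutive vertices $v_1,\ldots,v_h$ of weights $a_1,\ldots,a_h$. Its \emph{starting vertex} is $v_1$.

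For $Y$ as in Theorem \ref{thm:main}, take the chains representing $\frac{p_1}{q_1},\ldots,\frac{p_k}{q_k}$, called the \emph{legs}, and join their starting vertices to a \emph{central vertex} $c$ of weight $e$. Plumbing disk bundles over $S^2$ along the resulting star-shaped tree $\Gamma$ gives a smooth $4$-manifold $X$ with $\partial X=Y$ and $(H_2(X;\Z),Q_X)\cong L_\Gamma$. Since $\varepsilon(Y)\ge0$, the form $Q_X$ is positive semi-definite. These facts are standard; see \cite{NR}. The one deep result we use, as in \cite{IM}, is the following \cite[Theorem 1]{Don}.

\begin{donaldson}
If $Z$ is a smooth closed oriented $4$-manifold with positive definite intersection form, then $(H_2(Z;\Z)/\mathrm{torsion},Q_Z)\cong\Z^m$, where $m=b_2(Z)$.
\end{donaldson}

\section{The embedding inequality}\label{sec:ineq}

We first apply the Gram--Schmidt process to a chain, beginning at its starting vertex and clearing denominators.

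\begin{lemma}\label{lem:orth}
Let $v_1,\ldots,v_h$ be the linear chain representing $p/q=[a_1,\ldots,a_h]^-$. Put $r_{-1}=0$ and $r_0=1$, and for $1\le j\le h$ define
\[r_j=a_jr_{j-1}-r_{j-2},\qquad u_j=r_0v_1+r_1v_2+\dots+r_{j-1}v_j.\]
Then:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $1=r_0<r_1<\dots<r_h$;
\item the vectors $u_1,\ldots,u_h$ are pairwise orthogonal, and $u_j\cdot u_j=r_{j-1}r_j$;
\item $\displaystyle\sum_{j=1}^h\frac1{u_j\cdot u_j}=\frac qp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $a_j\ge2$, induction gives $r_j-r_{j-1}\ge r_{j-1}-r_{j-2}\ge1$.

(b) For $i<j$ we have $u_j\cdot v_i=-r_{i-2}+a_ir_{i-1}-r_i=0$. Hence $u_j$ is orthogonal to $u_1,\ldots,u_{j-1}$, and
\[u_j\cdot u_j=r_{j-1}(u_j\cdot v_j)=r_{j-1}(a_jr_{j-1}-r_{j-2})=r_{j-1}r_j.\]

(c) Let $s_0=0$, $s_1=1$ and $s_j=a_js_{j-1}-s_{j-2}$. Then $r_j/s_j$ is the usual convergent $[a_1,\ldots,a_j]^-$, because $r_1/s_1=a_1$ and substituting $a_j-1/a_{j+1}$ for $a_j$ turns $r_j/s_j$ into $r_{j+1}/s_{j+1}$. By the recurrences, $s_jr_{j-1}-s_{j-1}r_j$ is independent of $j$, and it equals $1$ for $j=1$. Therefore
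\[\sum_{j=1}^h\frac1{r_{j-1}r_j}=\sum_{j=1}^h\left(\frac{s_j}{r_j}-\frac{s_{j-1}}{r_{j-1}}\right)=\frac{s_h}{r_h}=\frac qp.\qedhere\]
\end{proof}

We can now prove the inequality of Issa and McCoy.

\begin{thm}[{\cite[Theorem 6]{IM}}]\label{thm:lattice}
Let $\Gamma$ be the disjoint union of the linear chains representing $\frac{p_1}{q_1},\ldots,\frac{p_n}{q_n}\in\Q_{>1}$, and fix a map of lattices $L_\Gamma\to\Z^m$. If a unit vector $w\in\Z^m$ satisfies $w\cdot v\ne0$ for every starting vertex $v$, then
\[\sum_{i=1}^n\frac{q_i}{p_i}\le1.\]
Equality forces $w\cdot v=\pm1$ for every starting vertex $v$.
\end{thm}

\begin{proof}
Consider one chain, with the notation of Lemma \ref{lem:orth}. We show by induction that $w\cdot u_j\ne0$ for all $j$. For $u_1=v_1$ this is the hypothesis. If it holds for some $j<h$, then the Cauchy--Schwarz inequality and Lemma \ref{lem:orth}(a),(b) give
\[0<|w\cdot u_j|\le\sqrt{r_{j-1}r_j}<r_j.\]
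Since $u_{j+1}=u_j+r_jv_{j+1}$, it follows that
\begin{equation}\label{eq:cong}
w\cdot u_{j+1}\equiv w\cdot u_j\not\equiv0\pmod{r_j},
\end{equation}
which completes the induction.

Now let $U$ consist of the vectors $u_j$ from all $n$ chains. Different chains are orthogonal, so $U$ is an orthogonal set of non-zero vectors, and $w\cdot u$ is a non-zero integer for every $u\in U$. By Bessel's inequality and Lemma \ref{lem:orth}(c),
\[1=w\cdot w\ \ge\ \sum_{u\in U}\frac{(w\cdot u)^2}{u\cdot u}\ \ge\ \sum_{u\in U}\frac1{u\cdot u}=\sum_{i=1}^n\frac{q_i}{p_i}.\]
If equality holds, then $w\cdot u=\pm1$ for all $u\in U$, and $U$ contains the starting vertices.
\end{proof}

\section{Definite $4$-manifolds and the partition}\label{sec:main}

To apply Donaldson's theorem we need a closed definite manifold. Issa and McCoy obtain one from a general criterion involving Betti numbers and signatures \cite[Proposition 7]{IM}. For Theorem \ref{thm:main}, a standard Mayer--Vietoris argument is enough.

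\begin{prop}\label{prop:glue}
Let $X$ and $W$ be $4$-manifolds with boundary $Y$ such that $Q_X$ and $-Q_W$ are positive semi-definite and $H_1(Y;\Q)\to H_1(W;\Q)$ is injective. Then $Z=X\cup_Y-W$ is positive definite.
\end{prop}

\begin{proof}
With rational coefficients, the sequence
\[H_2(X)\oplus H_2(W)\longrightarrow H_2(Z)\longrightarrow H_1(Y)\longrightarrow H_1(X)\oplus H_1(W)\]
is exact. Its last map is injective, so its first map is surjective. Thus every $z\in H_2(Z)$ is the sum of the images of some $x\in H_2(X)$ and $y\in H_2(W)$. These have disjoint representatives, so
\[Q_Z(z,z)=Q_X(x,x)-Q_W(y,y)\ge0.\]
By Poincar\'e duality $Q_Z$ is non-degenerate, and hence it is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be the plumbing along the star-shaped tree $\Gamma$ of Section \ref{sec:prelim}. The condition $\sigma(W)=-b_2(W)$ says that $Q_W$ is negative definite, so $Z=X\cup_Y-W$ is positive definite by Proposition \ref{prop:glue}. By Donaldson's theorem, the inclusion $X\subset Z$ induces a map of lattices $L_\Gamma\to\Z^m$.

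The central vertex satisfies $c\cdot c=e$, so it has at most $e$ non-zero coordinates. The starting vertex of the $i$th leg pairs to $-1$ with $c$, so we can choose a coordinate $f(i)\in\{1,\ldots,m\}$ in which both of these vectors are non-zero. The non-empty fibers of $f$ partition $\{1,\ldots,k\}$ into at most $e$ classes. For a class $C=f^{-1}(t)$, apply Theorem \ref{thm:lattice} to the legs indexed by $C$, with $w=e_t$. This gives $\sum_{i\in C}\frac{q_i}{p_i}\le1$.
\end{proof}

\end{document}
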